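\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[a4paper, margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm}
\usepackage{algpseudocode}
\usepackage{enumerate}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{remark*}{Remark}
\newtheorem{result}{Result}

\newcommand{\eps}{\varepsilon}
\newcommand{\Sample}{\textsc{Uniform-Sample}}
\newcommand{\tO}{\tilde{O}}
\DeclareMathOperator{\poly}{poly}

\title{A Short Proof that One Pass Suffices for \\ Finding Directed Dense Subgraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Mitrovi\'c and Pan (ICML 2024) showed that a directed densest subgraph can be approximated within a factor of $2+\eps$ in one pass over a randomly ordered stream, with $n \poly(\log(n)/\eps)$ memory. They recently extended this to a factor of $1+\eps$ and arbitrary orders.

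We give a simpler proof of the extended statement, and hence of the original one. We split the edges into $O(\log n)$ layers according to the current degrees of their endpoints, sample uniformly from each layer, and return the densest subgraph of the weighted sample. Nothing is peeled and no parameter is guessed. The analysis consists of one Chernoff argument and one counting inequality.

The same algorithm uses only $\tO(n/\eps^2)$ memory, which answers a question of Mitrovi\'c and Pan (2026). It also runs in $O(1)$ rounds of Massively Parallel Computation with near-linear memory per machine.
\end{abstract}

\section{Introduction}
In a directed graph $G=(V,E)$ on $n$ vertices, the density of a pair $S,T\subseteq V$ is the number of edges leading from $S$ to $T$ divided by $\sqrt{|S|\cdot|T|}$. The \emph{directed densest subgraph problem}, introduced by Kannan and Vinay~\cite{KV99}, is to find a pair of maximum density $\rho^*$. It is solvable in polynomial time~\cite{Cha00,KS09}. Our concern is with graphs that arrive as a stream and are too large to store.

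For undirected graphs, a uniform sample of $O(n\log(n)/\eps^2)$ edges yields a $(1+\eps)$ approximation~\cite{EHW15,MTVV15}. For directed graphs it does not. Mitrovi\'c and Pan~\cite{MP24} illustrate this by a star with $\Theta(n)$ edges placed next to many cliques of size $n^{0.499}$. The star is the densest part, but almost all sampled edges come from the cliques. Earlier algorithms therefore used either $\tO(n^{3/2})$ memory~\cite{EHW15} or $O(\log n)$ passes~\cite{BKV12}.

The main theorem of~\cite{MP24} gives a $(2+\eps)$ approximation in one pass with $n\poly(\log(n)/\eps)$ memory, provided that the stream is randomly ordered. Its proof guesses the ratio $|S|/|T|$ of an optimal pair and simulates the peeling algorithm of~\cite{BKV12}. For each peeling step it estimates the number of surviving edges and assembles a new sample from stored and unread edges. For arbitrary orders, Mitrovi\'c, Pan, Qaempanah, and Raeisi~\cite{MPQR25} later obtained a deterministic $O(\log n)$ approximation.

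The work closest to ours is the sparsification framework of Mitrovi\'c and Pan~\cite{MP26}, which achieves $1+\eps$ in one pass over an arbitrary stream with $\tO(n/\eps^3)$ memory. It runs one instance for every guess of both the optimal density and the optimal ratio. An instance discards the first edges of each vertex on one side, up to a threshold set by the guesses, and samples the rest subject to a memory cap. It then finds the densest subgraph of the sample among those meeting an additional edge-threshold condition. The analysis shows that the discarding nearly preserves the optimum, that few edges remain for the correct guess, and that the side condition makes the sample reliable. This leads us to ask: \emph{is there one sample, taken without any knowledge of the optimum, on which we can simply solve the original problem?}

\subsection{Our contributions}
We show that there is.

\begin{result}[Theorem~\ref{thm:main} rephrased]\label{res:main}
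For every order of the edges, one pass and $O(n\log^4(n)/\eps^2)$ memory suffice to find, with high probability, a $(1+\eps)$-approximate directed densest subgraph.
\end{result}

This contains the main theorem of~\cite{MP24}. It also removes the extra factor of $1/\eps$ in the memory, which was left open in~\cite{MP26}.

The proof rests on one quantity, the \emph{maximum degree times the average degree}. Uniform sampling preserves all densities up to a small multiple of the square root of this product (Lemma~\ref{lem:uniform}). In the star example the product is far larger than $(\rho^*)^2$. However, two degree counters per vertex split any stream into $O(\log n)$ layers, in each of which the product is at most $4(\rho^*)^2$ (Lemma~\ref{lem:layers}). We sample each layer and add up the errors. These two lemmas are the whole argument, and they treat all pairs $(S,T)$ alike, optimal or not.

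The remaining bounds of~\cite{MP24} follow from the same algorithm. They are not needed for Result~\ref{res:main}.

\begin{result}[Theorems~\ref{thm:tight} and~\ref{thm:mpc} summarized]
A smaller sample, using $O(n\log^2(n)\log(2/\eps)/\eps^2)$ memory, gives the same guarantee. The algorithm can also be run in $O(1)$ rounds of Massively Parallel Computation (MPC) with near-linear memory per machine.
\end{result}

For comparison, \cite{MP24} uses $O(n\log^2(n)/\eps^3)$ memory for each guess of the ratio, and $O(\sqrt{\log n})$ rounds in near-linear MPC. The $O(1)$ round bound was first proved in~\cite{MP26}.

\paragraph{Origin of the ideas.}
Treating an edge according to how many edges its endpoint has already received appears in~\cite{MP26}. So does the observation that few edges touch high-degree vertices unless the graph has a dense subgraph, and Lemma~\ref{lem:layers} is a form of that observation. Our change is to sample at every degree scale and \emph{add} the samples, instead of choosing one scale by guessing. The union bound over vertex sets follows the undirected analyses~\cite{EHW15,MTVV15}. Lemma~\ref{lem:uniform} is an elementary version, for vertex sets, of the standard spectral-norm bound for sampling a bounded-degree graph; see, e.g., \cite{Tro12}. Sampling matrix entries with a bias toward heavy rows and columns is studied in~\cite{AKL13,BKKS21}. Our proofs use none of these results.

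\section{Preliminaries}
\paragraph{Notation.}
The input $G=(V,E)$ has $n\ge2$ vertices, at least one edge, and no parallel edges. All graphs below are directed and have vertex set $V$, and $\eps\in(0,1)$. For a graph $F$, possibly weighted, $e_F(S,T)$ is the total weight of the edges from $S$ to $T$. Unweighted edges have weight $1$. The \emph{maximum degree} of $F$ is its largest weighted in- or out-degree. If it is at most $\Delta$, then
\begin{equation}\label{eq:trivial}
0\le e_F(S,T)\le \Delta\cdot\min\{|S|,|T|\}.
\end{equation}

\paragraph{Directed densest subgraph.}
For nonempty $S,T\subseteq V$, let $\rho_F(S,T)=e_F(S,T)/\sqrt{|S|\cdot|T|}$, and let $\rho^*=\max_{S,T}\rho_G(S,T)$. A pair is \emph{$\alpha$-approximate} if its density in $G$ is at least $\rho^*/\alpha$.

\paragraph{Semi-streaming.}
The edges are read once, and memory is counted in words of $O(\log n)$ bits. We fix an arbitrary order of the edges, so probabilities refer only to the coins of the algorithm. A guarantee for every fixed order holds in particular for a random order.

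\paragraph{Massively Parallel Computation (MPC).}
The edges are spread over machines that communicate in synchronous rounds. In one round, a machine may send and receive as much data as its memory holds. With at least $n$ words per machine, sorting and prefix sums on $\poly(n)$ items take $O(1)$ rounds~\cite{GSZ11}.

\paragraph{Probability tools.}
We use the following standard bounds; see, e.g., \cite{BLM13}. Result~\ref{res:main} needs only the first.

\begin{theorem}[Chernoff and Bernstein bounds]\label{thm:chernoff}
Let $X$ be a sum of independent random variables with values in $[0,w]$, and let $x>0$.
\begin{enumerate}[(A)]
\item If $\mathbb{E}[X]\le U$ and $x\le U$, then $\Pr[|X-\mathbb{E}[X]|>x]\le 2\exp(-x^2/(3wU))$.
\item If $\mathrm{Var}[X]\le\sigma^2$, then $\Pr[|X-\mathbb{E}[X]|>x]\le 2\exp(-x^2/(2\sigma^2+2wx/3))$.
\end{enumerate}
\end{theorem}
Part (A) is a special case of (B), since $\mathrm{Var}[X]\le w\,\mathbb{E}[X]$.

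\section{The Base Algorithm}
Our building block is reservoir sampling~\cite{Vit85}, stated as Algorithm~\ref{alg:sample}. The integer $\xi$ is the number of samples per vertex.

\begin{algorithm}[ht]
\caption{(\Sample)}\label{alg:sample}
\textbf{Input:} the edges of an unweighted graph $F$, as a stream, and an integer $\xi$
\begin{algorithmic}[1]
\State Create $n\xi$ empty slots.
\State When the $j$-th edge arrives, write it into each slot independently with probability $1/j$.
\State After all $m$ edges have arrived, give the edge in each slot the weight $w=m/(n\xi)$.
\State \Return the resulting weighted graph $H$ \Comment{Weights of repeated edges add up.}
\end{algorithmic}
\end{algorithm}

A slot ends up holding the $j$-th edge with probability $\frac1j\prod_{r=j+1}^m(1-\frac1r)=\frac1m$. So the slots hold independent uniform edges of $F$. Consequently, $e_H(S,T)$ is a sum of independent variables in $[0,w]$, and its mean is $e_F(S,T)$.

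\begin{lemma}\label{lem:uniform}
Let $F$ have $m\ge1$ edges and maximum degree at most $\Delta$, and let $\xi\ge21\ln n$. With probability at least $1-8n^{-6}$, all nonempty $S,T\subseteq V$ satisfy
\[
|\rho_H(S,T)-\rho_F(S,T)|\le\gamma, \qquad\text{where }\ \gamma=\sqrt{\frac{48\ln n}{\xi}\cdot\Delta\cdot\frac mn}.
\]
\end{lemma}
\begin{proof}
Since $m\le n\Delta$, we have $w\le\Delta/\xi$. Apply Theorem~\ref{thm:chernoff}(A) with $x=U=\Delta$ to each of the $2n$ in- and out-degrees of $H$. This gives
\begin{equation}\label{eq:degree}
\Pr[H\text{ has maximum degree above }2\Delta]\le 4n\exp(-\xi/3)\le4n^{-6}.
\end{equation}

Now fix $S,T$, and let $s=\max\{|S|,|T|\}$ and $t=\min\{|S|,|T|\}$. Put $x=\gamma\sqrt{st}$ and $U=2\Delta t$. We must show that $|e_H(S,T)-e_F(S,T)|\le x$.

If $x>U$, this holds outside the event in~\eqref{eq:degree}, because both numbers then lie in $[0,U]$ by~\eqref{eq:trivial}. If $x\le U$, then Theorem~\ref{thm:chernoff}(A) and $\gamma^2=48w\Delta\ln n$ show that it fails with probability at most
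\[
2\exp\left(-\frac{\gamma^2st}{6w\Delta t}\right)=2n^{-8s}.
\]
There are at most $n^s$ nonempty vertex sets of size at most $s$. Hence, the probability that some pair of the second kind fails is at most
\begin{equation}\label{eq:union}
\sum_{s\ge1}n^{2s}\cdot2n^{-8s}\le4n^{-6}.
\end{equation}
Adding~\eqref{eq:degree} and~\eqref{eq:union} proves the lemma.
\end{proof}

\section{$(1+\eps)$ Approximation in a Single Pass}
\subsection{Sampling by Layers}
Define the \emph{rank} of an edge $(u,v)$ as the larger of the out-degree of $u$ and the in-degree of $v$ just after the edge arrives. \emph{Layer} $G_i$ consists of the edges with rank in $(2^{i-1},2^i]$. Ranks lie between $1$ and $n$, so the layers $G_0,\dots,G_{L-1}$ partition $E$, where $L=\lceil\log_2n\rceil+1\le n$. The layers depend on the order of the stream but not on any coins. Let $m_i$ be the number of edges in $G_i$; empty layers are ignored throughout. Algorithm~\ref{alg:main} samples each layer separately.

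\begin{algorithm}[ht]
\caption{Layered sampling for directed densest subgraph}\label{alg:main}
\textbf{Input:} the edges of $G$ in any order, and an integer $\xi$
\begin{algorithmic}[1]
\State Start $L$ independent copies of \Sample{} with parameter $\xi$. Set all $d^+(v),d^-(v)$ to $0$.
\For{each edge $(u,v)$ of the stream}
\State Increase $d^+(u)$ and $d^-(v)$ by one.
\State Pass $(u,v)$ to copy number $\lceil\log_2\max\{d^+(u),d^-(v)\}\rceil$.
\EndFor
\State Let $H_i$ be the output of copy $i$, and let $H=\sum_iH_i$.
\State \Return a pair $(S,T)$ maximizing $\rho_H(S,T)$ \label{line:solve}
\end{algorithmic}
\end{algorithm}

The next lemma says that every layer is a good input for uniform sampling.

\begin{lemma}\label{lem:layers}
Layer $G_i$ has maximum degree at most $2^i$, and $2^i\cdot m_i/n\le4(\rho^*)^2$.
\end{lemma}
\begin{proof}
An edge of $G_i$ is among the first $2^i$ edges leaving its tail and among the first $2^i$ edges entering its head. This proves the first claim.

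Each edge of $G_i$ has a tail of out-degree above $2^{i-1}$ in $G$, or a head of in-degree above $2^{i-1}$ in $G$. By symmetry, assume that the latter holds for at least $m_i/2$ edges. Let $T$ be the set of all vertices of in-degree above $2^{i-1}$ in $G$. Then $e_G(V,T)\ge2^{i-1}|T|$ and $e_G(V,T)\ge m_i/2$, so
\[
(\rho^*)^2\ge\frac{e_G(V,T)}{|T|}\cdot\frac{e_G(V,T)}{n}\ge2^{i-1}\cdot\frac{m_i}{2n}.\qedhere
\]
\end{proof}

\begin{theorem}\label{thm:main}
Let $\xi=\lceil3072L^2\ln(n)/\eps^2\rceil$. Algorithm~\ref{alg:main} makes one pass and uses $O(n\log^4(n)/\eps^2)$ memory. With probability at least $1-8n^{-5}$,
\begin{equation}\label{eq:sparsifier}
|\rho_H(S,T)-\rho_G(S,T)|\le\eps\rho^*/4\qquad\text{for all nonempty }S,T\subseteq V,
\end{equation}
and in that case the output is $(1+\eps)$-approximate.
\end{theorem}
\begin{proof}
The algorithm stores $nL\xi$ edges and $O(n)$ counters. Line~\ref{line:solve} needs only $O(n)$ more words, for instance by trying all pairs.

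By Lemmas~\ref{lem:uniform} and~\ref{lem:layers}, with probability at least $1-8Ln^{-6}\ge1-8n^{-5}$, all layers and all pairs satisfy
\[
|\rho_{H_i}(S,T)-\rho_{G_i}(S,T)|\le\sqrt{\frac{48\ln n}{\xi}\cdot4(\rho^*)^2}\le\frac{\eps\rho^*}{4L}.
\]
Since $\rho_H=\sum_i\rho_{H_i}$ and $\rho_G=\sum_i\rho_{G_i}$, summing over the layers gives~\eqref{eq:sparsifier}.

By~\eqref{eq:sparsifier}, an optimal pair of $G$ has density at least $(1-\eps/4)\rho^*$ in $H$, and therefore so does the output. By~\eqref{eq:sparsifier} again, the output has density at least $(1-\eps/2)\rho^*\ge\rho^*/(1+\eps)$ in $G$.
\end{proof}

This completes the proof of Result~\ref{res:main}. The failure probability is at most $n^{-2}$ for every $n\ge2$. Larger constants in $\xi$ and $\gamma$ reduce it to any inverse polynomial.

\begin{remark*}
Line~\ref{line:solve} can be executed in polynomial time within the same memory, by the usual reduction to minimum cuts (cf.~\cite{Gol84,Cha00,KS09}). For each $a,b\in\{1,\dots,n\}$ in turn, maximize $e_H(S,T)/(b|S|+a|T|)$, and keep the densest pair found. The denominator is at least $2\sqrt{ab|S||T|}$, with equality when $(|S|,|T|)=(a,b)$. So when $a,b$ are the sizes of a densest pair of $H$, the maximizer is densest too. Each ratio is maximized by binary search on $\lambda$, since maximizing $e_H(S,T)-\lambda(b|S|+a|T|)$ is a minimum cut problem on a network of size $O(nL\xi)$.
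\end{remark*}

\subsection{Saving logarithmic factors}
The proof above allots an error of $\eps\rho^*/(4L)$ to each layer. For a fixed pair, however, only $O(\log(2/\eps))$ layers contribute much variance. Bounding all layers together therefore allows a smaller sample.

\begin{theorem}\label{thm:tight}
Let $\ell=\log_2(64/\eps)$ and $\xi=\lceil6144\,\ell\ln(n)/\eps^2\rceil$. Then Algorithm~\ref{alg:main} uses $O(n\log^2(n)\log(2/\eps)/\eps^2)$ memory, and the other guarantees of Theorem~\ref{thm:main} still hold.
\end{theorem}
\begin{proof}
The memory is again $O(nL\xi)$, so it suffices to prove~\eqref{eq:sparsifier}. By Lemma~\ref{lem:layers}, the samples of layer $i$ have weight $w_i\le A/2^i$, where $A=4(\rho^*)^2/\xi$. By~\eqref{eq:degree}, except with probability $4Ln^{-6}$, every $H_i$ has maximum degree at most $2^{i+1}$.

Fix $S,T$, and let $s\ge t$ be their sizes. Put
\[
x=\eps\rho^*\sqrt{st}/8,\qquad \tau=x/(4t),\qquad \tau'=32\tau/\eps=\rho^*\sqrt{s/t}.
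\]
When the degree bounds hold, \eqref{eq:trivial} shows that the layers with $2^i\le\tau$ together contribute between $0$ and $4\tau t=x$ to each of $e_G(S,T)$ and $e_H(S,T)$. They thus cause an error of at most $x$.

Let $X$ be the contribution of the other layers to $e_H(S,T)$. Its mean is their contribution to $e_G(S,T)$. It is a sum of independent variables bounded by $A/\tau=4At/x$, and
\[
\mathrm{Var}[X]\le\sum_{i:\,2^i>\tau}w_i\,e_{G_i}(S,T).
\]
At most $\ell$ layers have $\tau<2^i\le\tau'$, and by~\eqref{eq:trivial} each adds at most $At$ to this sum. The layers with $2^i>\tau'$ together add at most $(A/\tau')\,e_G(S,T)\le(A/\tau')\,\rho^*\sqrt{st}=At$. Since $\ell\ge6$, the denominator in Theorem~\ref{thm:chernoff}(B) is at most $(2\ell+2+8/3)At\le3\ell At$. Hence,
\[
\Pr[|X-\mathbb{E}[X]|>x]\le2\exp\left(-\frac{x^2}{3\ell At}\right)=2\exp\left(-\frac{\eps^2\xi s}{768\,\ell}\right)\le2n^{-8s}.
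\]
By~\eqref{eq:union}, except with total probability $4(L+1)n^{-6}\le8n^{-5}$, every pair has $|e_H(S,T)-e_G(S,T)|\le2x$. Dividing by $\sqrt{st}$ gives~\eqref{eq:sparsifier}.
\end{proof}

\section{MPC Algorithm}
No step of our sampling depends on the outcome of an earlier sample, so all layers can be processed at once.

\begin{theorem}\label{thm:mpc}
With $O(n\log^2(n)\log(2/\eps)/\eps^2)$ memory per machine, a $(1+\eps)$-approximate directed densest subgraph can be found in $O(1)$ MPC rounds, with probability at least $1-8n^{-5}$.
\end{theorem}
\begin{proof}
Regard the edges as a stream in lexicographic order. Sorting by (tail, head) and taking prefix sums gives each edge its position among the edges leaving its tail. Sorting by (head, tail) does the same for its head. Each edge now knows its rank, and hence its layer. One more sort numbers the edges within each layer and determines the values $m_i$.

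One machine draws $n\xi$ independent uniform indices for each layer, with $\xi$ as in Theorem~\ref{thm:tight}, and fetches the corresponding edges. This involves $O(nL\xi)$ words. The machine now holds a graph distributed exactly as $H$, and it executes Line~\ref{line:solve} locally. Theorem~\ref{thm:tight} gives the guarantee.
\end{proof}

For fixed $\eps$ and $\delta>0$, this memory is $O(n^{1+\delta})$. So the theorem covers both the near-linear and the super-linear regimes considered in~\cite{MP24}.

\section{Conclusion and Future Work}
Uniform sampling works for directed densest subgraphs once the edges are grouped by rank. The resulting sample approximates the density of every pair to within $\eps\rho^*$, so no guessing, peeling, or random order is needed.

Our argument leaves two questions. (1) Ranks are defined for insertion-only streams. Is there an equally simple sampler that tolerates deletions? (2) We keep a full sample for each of the $O(\log n)$ layers. Can the layers share a single budget of $O(n\log(n)/\eps^2)$ edges, matching the sample size in the undirected case?

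\end{document}
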